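\documentclass[leqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\X}{\mathbf X}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

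\title{\bf Stabilization of a piezoelectric system\\ by a mechanical feedback alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\small We study a three-dimensional piezoelectric body, governed by elasticity and the full Maxwell system, whose boundary is perfectly conducting and carries only a mechanical damper. For almost every weakly coupled material and almost every smooth simply connected shape with connected boundary, we prove that the total energy decays exponentially for all large values of the speed of light outside a countable set. The shape need not be star-shaped. The proof rests on a transport identity for semiclassical measures, which yields a resolvent estimate.}

\section{Introduction}

A piezoelectric solid turns strain into electric polarization and conversely. Its motion therefore involves a displacement $u$, an electric field $E$ and a magnetic field $H$, and it carries both elastic and electromagnetic waves.

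Let $\Om\subset\R^3$ be a bounded simply connected domain whose boundary $\Gamma$ is connected and of class $C^\infty$, with outward unit normal $\nu$. The stress and the electric displacement are
\[
\sigma=a\gamma(u)-e^\top E,\qquad D=\varepsilon E+e\gamma(u),
\]
where $\gamma_{ij}(u)=\frac12(\partial_iu_j+\partial_ju_i)$ and, with summation over repeated indices,
\[
(a\gamma)_{ij}=a_{ijkl}\gamma_{kl},\qquad (e\gamma)_k=e_{kij}\gamma_{ij},\qquad (e^\top E)_{ij}=e_{kij}E_k .
\]
All coefficients are real constants. We assume that $a_{ijkl}=a_{jikl}=a_{klij}$, that $a$ is positive definite on symmetric matrices, that $e_{kij}=e_{kji}$, and that $\varepsilon,\mu>0$. Given $A>0$, the system is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_t^2u=\dv\sigma,\quad \partial_tD=\curl H,\quad \mu\,\partial_tH=-\curl E&\hbox{in }\Om\times(0,\infty),\\[1mm]
\dv D=\dv H=0&\hbox{in }\Om\times(0,\infty),\\[1mm]
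E\times\nu=0,\quad H\cdot\nu=0&\hbox{on }\Gamma\times(0,\infty),\\[1mm]
\sigma\nu+Au+\partial_tu=0&\hbox{on }\Gamma\times(0,\infty),\\[1mm]
(u,\partial_tu,E,H)(0)=U_0&\hbox{in }\Om.
\end{array}\right.
\end{equation}
The electromagnetic boundary conditions are conservative. Replacing $(E,H,e,\mu)$ by $(\varepsilon^{1/2}E$, $\varepsilon^{-1/2}H$, $\varepsilon^{-1/2}e$, $\varepsilon\mu)$, we may and do assume that
\[
\varepsilon=1,\qquad \mu=\delta^2,
\]
so that $1/\delta$ is the speed of light.

\begin{remark}\label{rem1}
System \eqref{sys} cannot be stable for all materials and shapes, even when $e\ne0$. Suppose that $e_{1ij}=e_{2ij}=0$ and that $\Om$ is a ball centred at the origin. The infinitely many cavity modes whose electric field is azimuthal about the $x_3$-axis satisfy $e^\top E=0$. Together with $u=0$ they solve \eqref{sys} with constant energy.
\end{remark}

Boundary stabilization of the three-dimensional system has been studied with two feedbacks, one mechanical and one of Silver--M\"uller type. In that setting exponential decay in star-shaped domains was obtained with multipliers by Kapitonov and Raupp \cite{KR}, Nicaise \cite{N}, and Ammari and Nicaise \cite{AN}. The last paper is our starting point. For the quasi-electrostatic model, which has no electromagnetic waves, see \cite{KMM,LM}.

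Whether one feedback suffices has mostly been examined for the one-dimensional beam with magnetic effects. One interior damper gives exponential decay \cite{RGC}, and so do two boundary dampers \cite{RF}. With a single boundary control, the voltage, Morris and \"Ozer \cite{MO} showed that the beam is not exponentially stabilizable for almost all parameters. In several dimensions, results on the indirect boundary stabilization of coupled waves typically give polynomial rates \cite{Al,LR}, as does the study \cite{AR} of a piezoelectric rectangle with one viscous damping. The related problem of thermoelasticity is treated in \cite{LZ,BL}. We know of no exponential decay result for the full three-dimensional piezoelectric system with one boundary feedback.

Our aim is to show that in three dimensions the electromagnetic feedback can generically be removed (Theorem \ref{main}). The result holds for all materials in a set of full measure within a class that includes all weakly coupled ones. It requires light to be fast compared with sound, and it requires no convexity or star-shapedness. As a consequence, the whole state can be controlled by surface forces only. We also give explicit conditions on the material and the shape under which the energy decays exponentially off a finite-dimensional space (Theorem \ref{stab}).

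The mechanism is the following. A light wave reflected by $\Gamma$ excites three elastic waves, whose wave vectors are almost normal to $\Gamma$. The damper is avoided only if these waves are cancelled by incoming ones, and those must have left $\Gamma$ normally at another point. In one dimension this is always possible. In an anisotropic body the three waves travel in three different directions, and generically at most one of them returns, except at finitely many points.

We make this precise with boundary semiclassical measures, in the tradition of \cite{BLR,GL,Mi,BL}. The transport identity is written in terms of residues, so that glancing rays and acoustic axes need no separate treatment. Low frequencies are handled by analytic perturbation, as in the generic uniqueness argument of Lions and Zuazua \cite{LiZ}.

Section 2 is devoted to well-posedness. Section 3 contains the stability theorems and the high-frequency analysis. In Section 4 we check that the assumptions are generic.

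\section{Well-posedness of the problem}

We work in the complex Hilbert space
\[
\cH=\{U=(u,v,E,H)\in H^1(\Om)^3\times L^2(\Om)^9:\ \dv D=\dv H=0\hbox{ in }\Om,\ H\cdot\nu=0\hbox{ on }\Gamma\},
\]
\[
\|U\|_\cH^2=\int_\Om\big(a\gamma(u):\gamma(\bar u)+|v|^2+|E|^2+\mu|H|^2\big)\,dx+A\int_\Gamma|u|^2\,dS.
\]
Set $\|U\|_j=\|u\|_{H^{j+1}(\Om)}+\|(v,E,H)\|_{H^j(\Om)}$. By Korn's inequality, $\|\cdot\|_0$ is equivalent to $\|\cdot\|_\cH$. Let
\[
\cA U=\big(v,\ \dv\sigma,\ \curl H-e\gamma(v),\ -\mu^{-1}\curl E\big),\qquad
\mathcal BU=(\sigma\nu+Au+v,\ E\times\nu,\ H\cdot\nu)|_\Gamma,
\]
and $D(\cA)=\{U\in\cH:\cA U\in H^1(\Om)^3\times L^2(\Om)^9,\ \mathcal BU=0\}$. Then $\cA$ maps $D(\cA)$ into $\cH$.

\begin{lemma}\label{wp}
The operator $\cA$ is maximal dissipative and invertible, and $\|\cA^{-1}F\|_{j+1}\le C_j\|F\|_j$ for all $j\ge0$. In particular $\cA^{-1}$ is compact. Every smooth $U$, whether or not it lies in $\cH$, satisfies
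\begin{equation}\label{ell}
\|U\|_1\le C\big(\|\cA U\|_0+\|\dv D\|_{L^2(\Om)}+\|\dv H\|_{L^2(\Om)}+\|\mathcal BU\|_{H^{1/2}(\Gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives
\begin{equation}\label{diss}
\re(\cA U,U)_\cH=-\|v\|_{L^2(\Gamma)}^2,\qquad U\in D(\cA).
\end{equation}
Let $X_T$ and $X_N$ be the spaces of divergence-free $H^1$ fields with zero normal trace and zero tangential trace, respectively. Under our topological assumptions, $\curl$ is an isomorphism from $X_T$ onto the divergence-free $L^2$ fields, and from $X_N$ onto those among them with zero normal trace \cite{ABDG}.

The equation $\cA U=F\in\cH$ reads $v=F_1$, $\dv\sigma=F_2$, $\curl H=F_3+e\gamma(F_1)$ and $\curl E=-\mu F_4$. This determines $H\in X_T$. It also determines $E_*$ in the decomposition $E=E_*-\nabla\varphi$, where $E_*\in X_N$ and $\varphi\in H^1_0(\Om)$. The remaining conditions say that
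\begin{multline*}
\int_\Om\Big((a\gamma(u)+e^\top\nabla\varphi):\gamma(\bar u')+(\nabla\varphi-e\gamma(u))\cdot\nabla\bar\varphi'\Big)+A\int_\Gamma u\cdot\bar u'\\
=\int_\Om\big(e^\top E_*:\gamma(\bar u')-F_2\cdot\bar u'\big)-\int_\Gamma F_1\cdot\bar u'
\end{multline*}
for all $(u',\varphi')\in H^1(\Om)^3\times H^1_0(\Om)$. The coupling terms cancel in the real part of the form, which is therefore coercive. So $\cA$ has a bounded inverse, and by \eqref{diss} it is maximal dissipative.

Now apply the div--curl estimates to $H$ and $E_*$ \cite{ABDG}, and then the regularity theory of coercive variational problems \cite[Chapter 3]{CDN} to $(u,\varphi)$. This gives the bounds on $\cA^{-1}$. The same steps with nonzero divergences and boundary data give \eqref{ell}.
\end{proof}

\begin{corollary}
For every $U_0\in\cH$, problem \eqref{sys} has the unique mild solution $U(t)=\exp(t\cA)U_0$. Its energy $\cE(t)=\frac12\|U(t)\|_\cH^2$ satisfies
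\[
\cE(0)-\cE(T)=\int_0^T\!\!\int_\Gamma|\partial_tu|^2\,dS\,dt .
\]
\end{corollary}

An \emph{undamped mode} is an eigenvector of $\cA$ with eigenvalue $ik$, $k\in\R$. By Lemma \ref{wp} and \eqref{diss}, it has $k\neq0$ and $u=\sigma\nu=0$ on $\Gamma$. We denote by $\cN$ the linear span of the undamped modes.

\section{Exponential stability}

The dot product is bilinear, $\xi^2=\xi\cdot\xi$, and $|\cdot|$ is the Hermitian norm. Put
\[
\Lambda(\xi)_{ik}=a_{ijkl}\xi_j\xi_l,\quad P(\xi)_{ki}=e_{kij}\xi_j,\quad b(\xi)=P(\xi)^\top\xi,\quad
\Lambda_0(\xi)=\Lambda(\xi)+\frac{b(\xi)b(\xi)^\top}{\xi^2}.
\]
The matrix $\Lambda_0$ is the piezoelectrically stiffened acoustic tensor. Our first assumption concerns the material only.

\begin{itemize}
\item[(E)] For all real orthonormal $\tau,\nu$ and all $\lambda\ge0$, the rational function $s\mapsto\epsilon_\lambda(\tau+s\nu)$ has a non-real zero, where
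\[
\epsilon_\lambda(\zeta)=\zeta^2+b(\zeta)\cdot(\Lambda(\zeta)-\lambda I)^{-1}b(\zeta).
\]
\end{itemize}
This says that the evanescent electrostatic wave survives the coupling. It holds for every $a$ when $e$ is small enough (Lemma \ref{weak}).

The other assumptions involve the shape. Let $x\in\Gamma$, $\nu=\nu(x)$, and let $V\subset\R^3$ be an eigenspace of $\Lambda_0(\nu)$, with eigenvalue $c^2$. Let $\cC(\nu,V)$ be the convex cone generated by the vectors
\[
\nabla_\xi\big(\Lambda_0(\xi)w\cdot w\big)\big|_{\xi=\nu},\qquad w\in V,\ |w|=1 .
\]
These vectors have normal component $2c^2$, so the cone is closed. For a simple eigenvalue it is a half-line, the \emph{ray} of that wave. We say that $V$ \emph{returns} at $x$ if there is $y\in\Gamma$ with $\nu(y)=-\nu$ and $x-y\in\cC(\nu,V)$. Let $W(x)$ be the sum of the eigenspaces that do not return at $x$, and set
\[
S=\{x\in\Gamma:\ P(\nu(x))^\top\tau\perp W(x)\hbox{ for some tangent vector }\tau\ne0\}.
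\]
\begin{itemize}
\item[(G1)] For every $x\in\Gamma$, the vector $b(\nu(x))$ is not orthogonal to $W(x)$.
\item[(G2)] The set $S$ is finite. If $x\in S$ and $y,z\in S\setminus\{x\}$, possibly equal, then the lines $(xy)$ and $(xz)$ are not mirror images in the tangent plane at $x$.
\end{itemize}

We also need the symbol of the time-harmonic system,
\[
L(\xi)=\begin{pmatrix}\Lambda-I&-P^\top\\-P&G_0^{-1}\end{pmatrix},\qquad
G_0^{-1}=\delta^{-2}(\xi^2I-\xi\xi^\top)-I,\qquad G_0=\frac{\delta^2I-\xi\xi^\top}{\xi^2-\delta^2}.
\]
Let $G$ be the lower right $3\times3$ block of $L^{-1}$. With $K=P(\Lambda-I)^{-1}P^\top$ and $\Lambda_\delta=\Lambda-P^\top G_0P$, the Schur complement formulas give
\begin{equation}\label{G}
G=(G_0^{-1}-K)^{-1}=G_0+G_0P(\Lambda_\delta-I)^{-1}P^\top G_0 .
\end{equation}
For $\delta=0$ the matrix $\Lambda_\delta$ is the matrix $\Lambda_0$ above. If $\xi$ is real and $Z=(w,E)\in\ker L(\xi)$, then, with $Z$ held fixed,
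\begin{equation}\label{flux}
\nabla_\xi(LZ\cdot\bar Z)=\nabla_\xi\big((G_0^{-1}-K)E\cdot\bar E\big)=\nabla_\xi(\Lambda_\delta w\cdot\bar w),
\end{equation}
wherever $K$, respectively $\Lambda_\delta$, is defined.

A \emph{triple} $(x,\xi',p)$ consists of a point $x\in\Gamma$, a real tangent vector $\xi'$ and a complex unit tangent vector $p$, which represents a surface current. It is \emph{admissible} if $s\mapsto G(\xi'+s\nu(x))p$ has no pole in $\im s>0$. To a triple we attach the rational function
\[
g(s)=G(\xi'+s\nu(x))p\cdot\bar p .
\]
Since $\overline{g(\bar s)}=g(s)$, all poles of $g$ are real when the triple is admissible.

\begin{definition}
A \emph{lossless pair} consists of two compactly supported measures:
\begin{itemize}
\item a probability measure $\m$ on the set of triples, whose support contains only admissible triples;
\item a measure $\M$ on $\overline\Om\times\R^3$ with values in the nonnegative Hermitian $6\times6$ matrices, with $L(\xi)\M=0$.
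\end{itemize}
They are required to satisfy, with $J=\tr(\nabla_\xi L\,\M)$ and for all $\phi\in C^\infty(\R^6)$,
\begin{equation}\label{tr}
\int\nabla_x\phi\cdot dJ=\int\sum_{s_*\in\R}\Res_{s=s_*}\big[\phi(x,\xi'+s\nu(x))\,g(s)\big]\,d\m .
\end{equation}
The residues are defined through the Taylor expansion of $\phi$ in $s$.
\end{definition}

Note that $J$ is a superposition of the vectors \eqref{flux}.

\begin{theorem}\label{res}
Assume {\rm(E)}, {\rm(G1)} and {\rm(G2)}. There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0)$, there are $k_0,C>0$ with
\begin{equation}\label{resest}
\|U\|_\cH\le C\|(ik-\cA)U\|_\cH\qquad\hbox{for all }U\in D(\cA),\ k\in\R,\ |k|\ge k_0 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that no such $k_0,C$ exist for a sequence $\delta=\delta_n\to0$. Lemma \ref{meas} below provides lossless pairs $(\m_n,\M_n)$. By Lemmas \ref{small} and \ref{dead}, uniformly on $\supp\m_n$,
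\begin{equation}\label{loc}
|\xi'|\le C_0\delta,\qquad \xi'\cdot p=o(\delta^2),\qquad {\rm dist}(x,S)\to0 .
\end{equation}
In particular $S\neq\emptyset$. We shall obtain a contradiction by following the electromagnetic waves.

We have $K=O(|\xi|^2)$ near $0$, and $\|G_0\|\le1$ for real $|\xi|\ge2\delta$. Hence there is $c_1>0$, independent of $n$, such that $L(\xi)$ is invertible for real $\xi$ with $2\delta\le|\xi|\le c_1$.

Write $\xi=\delta\omega$ and $\xi'=\delta\eta$. For bounded $\omega$ we have $K=O(\delta^2)$. If $\omega$ is real and $(w,E)\in\ker L(\delta\omega)$ is nonzero, then $E\ne0$ and
\[
(\omega^2-1)E-(\omega\cdot E)\,\omega=KE .
\]
Taking the dot product with $\omega$ gives $\omega\cdot E=O(\delta^2)|E|$, and then $\omega^2=1+O(\delta^2)$. The vector \eqref{flux} therefore equals $2\delta^{-1}(\omega+O(\delta^2))|E|^2$. Consequently, on $|\xi|<c_1$,
\[
J_n=\delta\,(\omega+O(\delta^2))\,j_n
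\]
with a nonnegative scalar measure $j_n$.

Let $\phi(x,\omega)$ be a polynomial. Apply \eqref{tr} to $\phi(x,\xi/\delta)$ multiplied by a cutoff that equals $1$ for $|\xi|\le c_1/2$ and is supported in $|\xi|<c_1$. Since $g$ has only real poles, we get
\begin{equation}\label{em}
\int(\omega+O(\delta^2))\cdot\nabla_x\phi\,dj_n=\int\frac1{2\pi i}\oint_{|s|=C_0+2}\phi(x,\eta+s\nu)\,g(\delta s)\,ds\,d\m_n .
\end{equation}
By \eqref{G} and \eqref{loc}, $g(\delta s)-(s^2+|\eta|^2-1)^{-1}\to0$ uniformly when $s$ is bounded and stays away from the poles of the second term. The choice $\phi=x\cdot\omega$ shows that $j_n$ is bounded.

Pass to a subsequence along which $j_n\to j$ and the image of $\m_n$ in the variables $(x,\eta)$ converges to a probability measure $\m_\infty$. On $\supp\m_\infty$ we have $x\in S$. We also have $|\eta|\le1$ there, because by the maximum principle a limit of the functions $g(\delta s)$ has no pole in $\im s>0$. With $s=\sqrt{1-|\eta|^2}$, identity \eqref{em} becomes
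\begin{equation}\label{lim}
\int\omega\cdot\nabla_x\phi\,dj=\int\frac{\phi(x,\eta+s\nu)-\phi(x,\eta-s\nu)}{2s}\,d\m_\infty,
\end{equation}
where the quotient means $\nu\cdot\nabla_\omega\phi$ when $s=0$. By density, \eqref{lim} holds for all $\phi\in C^1$.

Take $(x_0,\eta_0)\in\supp\m_\infty$ and put $\nu_0=\nu(x_0)$, $s_0=\sqrt{1-|\eta_0|^2}$. By (G2), at least one of the lines through $x_0$ with directions $\eta_0\pm s_0\nu_0$ contains no other point of $S$. Call its direction $\omega_0$, and take
\[
\phi(x,\omega)=(\omega\cdot\nu_0)\,\chi_1(\omega)\,\chi_2\big((x-x_0)\times\omega\big),
\]
where $\chi_1,\chi_2\ge0$ are cutoffs with $\chi_1(\omega_0)=\chi_2(0)=1$. If their supports are small, then $\phi(y,\cdot)=0$ for all $y\in S\setminus\{x_0\}$. Moreover $\omega\cdot\nabla_x\phi=0$. So \eqref{lim} reads
\[
0=\frac12\int_{\{x=x_0\}}\big(\chi_1(\eta+s\nu_0)+\chi_1(\eta-s\nu_0)\big)\,d\m_\infty .
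\]
The right-hand side is positive, which is the desired contradiction.
\end{proof}

\begin{theorem}\label{stab}
Under the assumptions of Theorem \ref{res}, let $0<\delta<\delta_0$. Then $\cN$ is finite-dimensional, and there are $M,\alpha>0$ such that
\begin{equation}\label{dec}
\cE(t)\le M\exp(-\alpha t)\,\cE(0),\qquad t\ge0,
\end{equation}
for all $U_0\in\cN^\perp$.
\end{theorem}

\begin{proof}
The resolvent of $\cA$ is compact, so \eqref{resest} gives $\dim\cN<\infty$. Since $\cA$ generates contractions, undamped modes are also eigenvectors of $\cA^*$, and $\cN^\perp$ is invariant. On $\cN^\perp$ the resolvent exists and is bounded on the whole imaginary axis. The Gearhart--Pr\"uss theorem \cite{Pr} gives \eqref{dec}.
\end{proof}

To state the main result, fix any domain $\Om_0$ as in the introduction. Let $\mathcal Q$ be a ball around $0$ in the finite-dimensional space of polynomial vector fields of degree at most $5$. We take it so small that ${\rm id}+q$ is a diffeomorphism near $\overline{\Om}_0$ for all $q\in\mathcal Q$, and we set $\Om_q=({\rm id}+q)(\Om_0)$. The words ``almost every'' refer to Lebesgue measure on $\mathcal Q$ and on the $39$-dimensional set of pairs $(a,e)$.

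\begin{theorem}\label{main}
For almost every material $(a,e)$ satisfying {\rm(E)}, and for almost every $q\in\mathcal Q$, there is $\delta_0>0$ with the following property. For all $\delta\in(0,\delta_0)$ outside a countable set, system \eqref{sys} in $\Om_q$ is exponentially stable: there are $M,\alpha>0$ such that \eqref{dec} holds for every $U_0\in\cH$.
\end{theorem}

\begin{proof}
By Lemma \ref{gen}, for almost every $(a,e)$, conditions (G1) and (G2) hold for almost every $q$. By Lemma \ref{low}, for almost every $(a,e,q)$ we have $\cN=\{0\}$ for all but countably many $\delta$. Now apply Theorem \ref{stab}.
\end{proof}

\begin{corollary}
Whenever \eqref{sys} is exponentially stable, there is $T>0$ such that every $U_0\in\cH$ can be driven to rest at time $T$ by a surface force $f\in L^2(\Gamma\times(0,T))^3$, with the boundary conditions $\sigma\nu+Au=f$, $E\times\nu=0$, $H\cdot\nu=0$.
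\end{corollary}

\begin{proof}
We use Russell's principle \cite{Ru}. Let $R(u,v,E,H)=(u,-v,E,-H)$, and choose $T$ such that $\Theta=R\exp(T\cA)$ has norm less than $1$. With $U_1=(I-\Theta^2)^{-1}U_0$, the function
\[
U(t)=\exp(t\cA)U_1-R\exp((T-t)\cA)\,\Theta U_1
\]
solves the interior equations and goes from $U_0$ to $0$. By the energy identity, its boundary value $\sigma\nu+Au$ is square integrable.
\end{proof}

\begin{remark}
The proof gives no explicit value of $\delta_0$ or $\alpha$. Remark \ref{rem1} shows that some exceptional materials and shapes must be excluded. The reverse problem, with an electric feedback only, is not treated here.
\end{remark}

It remains to prove the three lemmas used for Theorem \ref{res}. The first one holds for each fixed $\delta$ and uses none of (E), (G1), (G2). For the semiclassical calculus and defect measures we refer to \cite{Zw}.

\begin{lemma}\label{meas}
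Fix $\delta>0$. If \eqref{resest} fails for all $k_0$ and $C$, then a lossless pair exists.
\end{lemma}

\begin{proof}
\emph{Step 1: smooth quasimodes.} There are sequences $k\to+\infty$ (conjugate if necessary) and $U^0\in D(\cA)$ with $\|U^0\|_\cH=1$ and $(ik-\cA)U^0\to0$. Fix $\rho\in C_c^\infty(0,1)$ of integral $1$ and set
\[
U=\int\rho(t)\exp(t(\cA-ik))U^0\,dt,\qquad F=(ik-\cA)U .
\]
Then $U-U^0\to0$, and integration by parts gives $(ik-\cA)^jU\to0$ for every $j\ge1$. By Lemma \ref{wp},
\[
\|U\|_j=O(k^j),\qquad \|F\|_j+\|(ik-\cA)F\|_j=o(k^j).
\]

Put $h=1/k$ and $D_x=-i\nabla$, and let $H^j_h$ have the norm $\sum_{|\beta|\le j}\|(hD_x)^\beta f\|_{L^2(\Om)}$. Recall that $\|f\|_{L^2(\Gamma)}\le Ch^{-1/2}\|f\|_{H^1_h}$. The first component of $(ik-\cA)F$ is $ikF_1-F_2$, so $F_1=o(h)$ in every $H^j_h$. Set $w=iku=v+F_1$ and $X=(w,E)$. In every $H^j_h$ we then have
\begin{equation}\label{X}
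X=O(1),\qquad H=-\delta^{-2}hD_x\times E+o(h),\qquad L(hD_x)X=o(h).
\end{equation}
By \eqref{diss} and the boundary conditions,
\begin{equation}\label{bc}
E\times\nu=0,\qquad w\to0\ \hbox{ and }\ \sigma\nu\to0\ \hbox{ in }L^2(\Gamma).
\end{equation}

\emph{Step 2: large tangential frequencies.} Near $\Gamma$ use coordinates $(y,z)$, where $y$ is a chart of $\Gamma$ and $z\le0$ is the signed distance. Let $T=\tilde\chi\,\psi(hD_y)\chi$, acting on Cartesian components. Here $\chi,\tilde\chi$ are cutoffs in the chart, independent of $z$ near $z=0$, with $\tilde\chi=1$ near $\supp\chi$. The symbol $\psi$ vanishes on the ball of radius $R$ and equals $1$ outside the ball of radius $2R$.

Apply \eqref{ell} to $TU$. We have $\cA TU=ikTU-TF+[\cA,T]U$. Commuting $T$ with a smooth coefficient gains a factor $h$, so by Step 1 all commutator terms, including those in the divergences and in $\mathcal B$, are $O(1)$ in the norms of \eqref{ell}. Thus
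\[
\|TU\|_1\le Ck\|TU\|_0+O(1),
\]
with $C$ independent of $R$. On the other hand, the support of $\psi$ gives $\|TU\|_1\ge cRk\|TU\|_0-O(1)$ with $c>0$ independent of $R$. For $R$ large we conclude that $\|TX\|_{L^2}=O(h)$. Interpolation with \eqref{X} gives $TX=O(h^{3/4})$ in every $H^j_h$. Hence
\begin{equation}\label{hf}
\|(hD_x)^\beta TX\|_{L^2(\Gamma)}=O(h^{1/4})\qquad\hbox{for all }\beta .
\end{equation}

\emph{Step 3: the boundary measure.} The polynomial $d=\det L=\det G_0^{-1}\det(\Lambda_\delta-I)$ has degree $10$. Its principal part is $-\delta^{-4}|\xi|^4\det\Lambda_0(\xi)$, so it is elliptic. By \eqref{X}, $d(hD_x)X=o(h)$. Therefore $\X=((hD_z)^lX)_{0\le l\le9}$ satisfies
\begin{equation}\label{comp}
hD_z\X=N(y,z,hD_y)\X+O(h)
\end{equation}
near $\Gamma$, where at $z=0$ the symbol $N$ is the block companion matrix of $s\mapsto d(\xi'+s\nu)$.

Divide $U$ by $\max(1,\|\X\|_{L^2(\Gamma)})$. All previous upper bounds persist, and $\|U\|_\cH+\|\X\|_{L^2(\Gamma)}$ stays between two positive constants. By \eqref{hf} and \eqref{comp}, all traces $(hD_x)^\beta X|_\Gamma$ are bounded in $L^2(\Gamma)$. Along a subsequence, $\X|_\Gamma$ has a matrix-valued semiclassical measure on $T^*\Gamma$. By \eqref{hf} its support is compact and its total trace is $\lim\|\X\|_{L^2(\Gamma)}^2$. Write this measure as a finite sum $\sum_i\X_i\X_i^*\,dm$, with $m\ge0$ and measurable vectors $\X_i(x,\xi')$.

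For given $(x,\xi')$ and $i$, let $Z(z)$, $z\le0$, solve $d(\xi'+\nu D_z)Z=0$ with initial data $(D_z^lZ(0))_{0\le l\le9}=\X_i$. Let $B_1,B_2$ be semiclassical differential operators. Reducing their normal derivatives by \eqref{comp}, we obtain
\begin{equation}\label{pair}
\int_\Gamma B_1X\cdot\overline{B_2X}\ \longrightarrow\ \int\sum_i B_1(x,\xi'+\nu D_z)Z(0)\cdot\overline{B_2(x,\xi'+\nu D_z)Z(0)}\,dm .
\end{equation}
Apply this to $(hD_z)^lL(hD_x)$ for $l\le9$, and to \eqref{bc}. For $m$-almost every $(x,\xi')$ we find that $L(\xi'+\nu D_z)Z=0$, and that the displacement, the traction and the tangential electric field of $Z$ vanish at $z=0$.

Let $Z_E$ be the electric part of $Z$, and set $p_i=-\delta^{-2}\nu\times((\xi'+\nu D_z)\times Z_E)(0)$. For $\im s$ large, integration by parts shows that $\hat Z(s)=\int_{-\infty}^0\exp(-isz)Z(z)\,dz$ satisfies
\begin{equation}\label{lap}
L(\xi'+s\nu)\hat Z(s)=i\,(0,p_i).
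\end{equation}
Thus $p_i$ determines $\X_i$. The expansion of $\hat Z$ at infinity is $i\sum_lD_z^lZ(0)s^{-l-1}$. Hence for every polynomial $\phi$ and every large circle,
\begin{equation}\label{jets}
\phi(\xi'+\nu D_z)Z_E(0)=\frac1{2\pi i}\oint\phi(\xi'+s\nu)\,G(\xi'+s\nu)p_i\,ds .
\end{equation}
Define $\m$ as the sum over $i$ of the images of $|p_i|^2m$ under $(x,\xi')\mapsto(x,\xi',p_i/|p_i|)$.

\emph{Step 4: admissibility.} Fix a point of $T^*\Gamma$ and a closed disc in $\im s>0$ whose boundary avoids the spectrum of $N$ at that point. Nearby there are smooth matrices $Q$ and $N_+$ with $QN=N_+Q$, such that $\ker Q$ is the spectral subspace of $N$ for the eigenvalues outside the disc. After a constant change of basis we have $\im N_+\ge c>0$ near the point, and we extend $N_+$ keeping this inequality.

For a cutoff $\chi$ near the point, $Y=\Op(\chi Q)\X$ satisfies $hD_zY=\Op(N_+)Y+O(h)$ in $L^2$. Take the scalar product with $Y$ and use G{\aa}rding's inequality:
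\[
\|Y\|^2_{L^2(\Gamma)}+ch^{-1}\|Y\|^2_{L^2}\le C\|Y\|_{L^2}.
\]
So $Y|_\Gamma\to0$, and $\chi Q\X_i=0$ almost everywhere. Countably many such choices capture all eigenvalues in $\im s>0$ at all points. Therefore, almost everywhere, $Z$ contains no term $z^l\exp(isz)$ with $\im s>0$, and $\hat Z$ is holomorphic in $\im s>0$. By \eqref{lap}, $\m$-almost every triple is admissible. By the maximum principle admissibility is a closed condition, so it holds on $\supp\m$.

\emph{Step 5: the transport identity.} Let a tilde denote extension by zero. All traces are bounded, so for a polynomial $B$ of degree $l$ we have
\[
B(hD_x)\widetilde X-\widetilde{B(hD_x)X}=O(h^{1/2})\quad\hbox{in }H_h^{-l}(\R^3).
\]
The same holds with $X$ replaced by any $(hD_x)^\beta X$. Take $B=d$, which is elliptic, and let $\chi(\xi)$ be a cutoff equal to $1$ near the compact set $\{d=0\}$. We obtain
\[
\widetilde{(hD_x)^\beta X}-\chi(hD_x)(hD_x)^\beta\widetilde X\to0\quad\hbox{in }L^2(\R^3).
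\]
Let $\M$ be the semiclassical measure of $\widetilde X$ along a subsequence. It is supported in $\overline\Om\times\{d=0\}$, and $B=L$ gives $L\M=0$. For every matrix polynomial $B(x,\xi)$, the quantity $(B(x,hD_x)X,X)_{L^2(\Om)}$ tends to $\int\tr(B\,d\M)$.

Let $\Phi=\phi(x,hD_x)$ with $\phi$ a scalar polynomial. Green's formula and \eqref{bc} give
\[
(L\Phi X,X)_{L^2(\Om)}-(\Phi X,LX)_{L^2(\Om)}=-ih\int_\Gamma\Phi E\cdot\overline{p_h}\,dS+o(h),
\]
where $L=L(hD_x)$ and $p_h=-\delta^{-2}\nu\times(hD_x\times E)$. Also
\[
L\Phi=\Phi L-ih\sum_j(\partial_{x_j}\phi\,\partial_{\xi_j}L)(x,hD_x)+O(h^2).
\]
Divide by $-ih$ and use \eqref{X}, \eqref{pair} and \eqref{jets}. Since $g$ has only real poles, this proves \eqref{tr} for polynomial $\phi$.

To extend it, write $g=r/\prod_l(s-s_l)$, where the $s_l$ are the real roots of $d(\xi'+s\nu)$ with multiplicity. On $\supp\m$ the $s_l$ are bounded and $g$ is bounded on a fixed large circle, so the polynomial $r$ has bounded coefficients. The sum of residues in \eqref{tr} is the divided difference of $\phi r$ at the points $s_l$. Both sides of \eqref{tr} are thus continuous for the $C^{10}$ norm on a compact set, and \eqref{tr} extends to all smooth $\phi$.

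Finally, $\m\ne0$. Otherwise all $\X_i$ vanish, so $\X\to0$ in $L^2(\Gamma)$, and \eqref{tr} with $\phi=x\cdot\xi$ gives $\int\xi\cdot dJ=0$. But on $\ker L(\xi)$ we have $\xi\ne0$ and
\[
\xi\cdot\nabla_\xi(LZ\cdot\bar Z)=2\Lambda w\cdot\bar w+2|E|^2,\qquad Z=(w,E),
\]
which is positive definite. So $\M=0$, and $X\to0$ in $L^2(\Om)$. By \eqref{X} and interpolation, $U\to0$ in $\cH$, contrary to the normalization in Step 3. We may therefore divide $\m$ and $\M$ by the mass of $\m$.
\end{proof}

The next lemma shows that a lossless reflection has a tangential frequency of electromagnetic size.

\begin{lemma}\label{small}
Under {\rm(E)} there is $C_0$ such that, for $\delta$ small, every admissible triple satisfies $|\xi'|\le C_0\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of admissible triples with $\delta\to0$ and $\beta=\delta/|\xi'|\to0$. Put $\tau=\xi'/|\xi'|$, $\lambda=|\xi'|^{-2}$ and $\zeta=\tau+s\nu$. By \eqref{G}, the vector $E=G(|\xi'|\zeta)p$ solves
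\[
\big[\beta^{-2}(\zeta^2I-\zeta\zeta^\top)-I-K\big]E=p,\qquad K=P(\zeta)(\Lambda(\zeta)-\lambda I)^{-1}P(\zeta)^\top .
\]
The dot product with $\zeta$ gives $\zeta\cdot E=-\tau\cdot p-\zeta\cdot KE$. Hence $E'=\beta^{-2}E$ solves
\[
\big[\zeta^2I+\zeta\zeta^\top K-\beta^2(I+K)\big]E'=p-\kappa\zeta,\qquad \kappa=\beta^{-2}\tau\cdot p .
\]
Divide $p$, $\kappa$ and $E'$ by $1+|\kappa|$, so that $|p|+|\kappa|=1$. Pass to a subsequence along which $p,\kappa,\tau,\nu$ converge and $\lambda$ converges in $[0,\infty]$. If the limit is $\infty$, then $K\to0$, and we set $\epsilon_\infty(\zeta)=\zeta^2$.

The limiting matrix has determinant $(\zeta^2)^2\epsilon_\lambda(\zeta)$, which is not identically zero in $s$. So $E'$ converges, locally uniformly off a finite set, to the solution of
\[
\zeta^2E'+(\zeta\cdot KE')\,\zeta=p-\kappa\zeta .
\]
By the maximum principle this solution is holomorphic in $\im s>0$. Since $\zeta\times E'=\zeta\times p/\zeta^2$, we must have $(\tau+i\nu)\times p=0$. As $p\cdot\nu=0$, this forces $p=0$. Then $|\kappa|=1$ and $E'=-\kappa\zeta/\epsilon_\lambda(\zeta)$. The zeros of $\epsilon_\lambda$ are symmetric about the real axis, so by (E) this function has a pole in $\im s>0$, a contradiction.
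\end{proof}

The last lemma is the key point: an elastic wave that does not return cannot be excited.

\begin{lemma}\label{dead}
Assume {\rm(E)} and {\rm(G1)}. Let $(\m_n,\M_n)$ be lossless pairs for $\delta_n\to0$, and let $(x_n,\xi_n',p_n)\in\supp\m_n$ with $x_n\to x_0$. Then $x_0\in S$ and $\kappa_n=\delta_n^{-2}\xi_n'\cdot p_n\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences, so we may assume that $(p_n,\kappa_n)/(1+|\kappa_n|)$ converges to some $(p,\kappa)$ with $|p|+|\kappa|=1$. Let $\nu_0=\nu(x_0)$. Let $V$ be an eigenspace of $\Lambda_0(\nu_0)$ that does not return at $x_0$, with eigenvalue $c^2$ and orthogonal projector $\Pi_V$. Let $s_0=\pm1/c$. We claim that
\begin{equation}\label{amp}
\Pi_VP(\nu_0)^\top(p-\kappa s_0\nu_0)=0 .
\end{equation}

The compact set $\Gamma_-=\{y\in\Gamma:\nu(y)=-\nu_0\}$ does not meet $x_0-\cC(\nu_0,V)$. Choose a closed convex cone $\cC'$ that contains $\cC(\nu_0,V)\setminus\{0\}$ in its interior and such that $\Gamma_-$ still misses $x_0-\cC'$. Mollifying the indicator function of $x_0-\cC'$, we get a smooth $\psi\ge0$ with
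\[
\psi(x_0)>0,\qquad \psi=0\hbox{ near }\Gamma_-,\qquad \theta\cdot\nabla\psi\le0\ \hbox{ for all }\theta\in\cC' .
\]
Let $\chi(\xi)\ge0$ equal $1$ for $|\xi-s_0\nu_0|\le\rho$ and vanish for $|\xi-s_0\nu_0|\ge2\rho$. We use \eqref{tr} with $\phi=\psi(x)\chi(\xi)$, for $\rho$ small and then $n$ large.

Consider first the left-hand side. Near $s_0\nu_0$ the matrix $G_0$ is holomorphic, and $\Lambda_\delta\to\Lambda_0$ with all derivatives. For $\xi\in\supp\chi$, a unit vector in $\ker(\Lambda_\delta(\xi)-I)$ is close to the complexification of $V$. Since $\nabla\Lambda_0$ is odd and homogeneous of degree one, \eqref{flux} shows that $s_0J_n$ takes its values in $\cC'$ on $\supp\chi$. So $s_0$ times the left-hand side of \eqref{tr} is nonpositive.

Now consider the right-hand side. Suppose that $\psi(x)\chi(\xi'+s_*\nu(x))\ne0$ for a triple in $\supp\m_n$ and a real $s_*$. By Lemma \ref{small}, $\nu(x)$ is close to $\pm\nu_0$, and the choice of $\psi$ excludes the minus sign. Thus $s_*$ is close to $s_0$, and $\partial_s\Lambda_\delta(\xi'+s\nu)$ is close to $2s_0\Lambda_0(\nu_0)$ there. In particular it is definite, with the sign of $s_0$. It follows that $(\Lambda_\delta-I)^{-1}$ has at most a simple pole at $s_*$, with a semidefinite residue of the sign of $s_0$. By \eqref{G}, $s_0\Res_{s_*}g\ge0$. The same reasoning applies throughout $\supp\phi$, so $s_0$ times each term on the right of \eqref{tr} is nonnegative.

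Hence both sides vanish. For $\m_n$-almost every triple with $x$ in a fixed small neighbourhood of $x_0$, the function $g$ has no pole in $|s-s_0|<\rho/2$. Therefore
\[
\oint_{|s-s_0|=\rho/4}g(s)\,ds=0 .
\]
If $\rho$ and the neighbourhood are small and $n$ is large, this circle contains no root of $d(\xi'+s\nu)$. By continuity the identity then holds on the support, and in particular at $(x_n,\xi_n',p_n)$.

In \eqref{G} the first term $G_0$ does not contribute to the integral, and
\[
G_0(\xi)p_n=\delta_n^2\,\frac{p_n-\kappa_n\xi}{\xi^2-\delta_n^2},\qquad \xi=\xi_n'+s\nu(x_n)\to s\nu_0 .
\]
Divide the integral by $\delta_n^4(1+|\kappa_n|)^2$ and let $n\to\infty$. With $f(s)=s^{-1}P(\nu_0)^\top(p-\kappa s\nu_0)$ we get
\[
0=\Res_{s=s_0}\Big[(s^2\Lambda_0(\nu_0)-I)^{-1}f(s)\cdot\overline{f(\bar s)}\Big]=\frac{|\Pi_Vf(s_0)|^2}{2s_0c^2}.
\]
This proves \eqref{amp}.

Using both signs of $s_0$ and all $V$, we find that $P(\nu_0)^\top p$ and $\kappa\,b(\nu_0)$ are orthogonal to $W(x_0)$. By (G1), $\kappa=0$. So $\kappa_n\to0$ and $|p|=1$. Taking the real or imaginary part of $p$ shows that $x_0\in S$.
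\end{proof}

\section{Genericity of the assumptions}

We first check the condition on the material.

\begin{lemma}\label{weak}
The set of $(a,e)$ satisfying {\rm(E)} contains an open neighbourhood of $\{e=0\}$.
\end{lemma}

\begin{proof}
Fix $a,\tau,\nu$ and $\lambda\in[0,\infty]$. Choose a circle centred at $s=i$, of radius less than $1$, on which $\Lambda(\tau+s\nu)-\lambda I$ is invertible; any such circle will do if $\lambda=\infty$. The inverse stays bounded on this circle for all nearby parameters. For $e$ small we then have $|\epsilon_\lambda-(1+s^2)|<|1+s^2|$ on the circle. By the argument principle, $\epsilon_\lambda$ has one more zero than it has poles inside. Compactness in $(\tau,\nu,\lambda)$ finishes the proof.
\end{proof}

\begin{lemma}\label{gen}
For almost every $(a,e)$, conditions {\rm(G1)} and {\rm(G2)} hold in $\Om_q$ for almost every $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
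\emph{Step 1: the material.} For a fixed unit vector $\nu$, the linear maps $a\mapsto\Lambda(\nu)$ and $e\mapsto P(\nu)$ are onto the symmetric matrices and onto all $3\times3$ matrices, respectively. So $(a,e)\mapsto(\Lambda_0(\nu),P(\nu))$ is a submersion. For fixed $\nu$, the following semialgebraic conditions on $(a,e)$ have at least the stated codimension.
\begin{itemize}
\item[(i)] Codimension $3$: $b(\nu)=0$; or $\Lambda_0(\nu)$ has a triple eigenvalue; or it has a double eigenvalue and its simple eigenvector is orthogonal to $b(\nu)$.
\item[(ii)] Codimension $2$: $\Lambda_0(\nu)$ has a multiple eigenvalue; or $P(\nu)^\top$ is not injective on $\nu^\perp$.
\item[(iii)] Codimension $1$: the eigenvalues are simple, and either $b(\nu)$ is an eigenvector, or $P(\nu)^\top\tau$ is an eigenvector for some $\tau\perp\nu$, or two of the three rays coincide.
\end{itemize}

Only the statement about rays needs a comment. Let $w_1,w_2$ be two orthonormal eigenvectors with $w_1$ not parallel to $\nu$, let $\tau\perp\nu$ be nonzero, and write $\odot$ for the symmetric product. Choose linear forms $\ell_1,\ell_2$ on symmetric matrices with
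\[
\ell_1(\nu\odot w_1)=1,\quad \ell_1(\nu\odot w_2)=0,\quad \ell_2(\nu\odot\R^3)=0,\quad \ell_2(\tau\odot w_1)=1 .
\]
Adding a small multiple of $\ell_1\otimes\ell_2+\ell_2\otimes\ell_1$ to $a$ changes the ray of $w_1$, but neither $\Lambda_0(\nu)$ nor the ray of $w_2$. So coincidence of rays has empty interior.

By the dimension formula for semialgebraic sets \cite{BCR}, for almost every $(a,e)$ no direction satisfies (i), the set $\Sigma_0$ of directions satisfying (ii) is finite, and the set $\Sigma_1$ of directions satisfying (ii) or (iii) has dimension at most $1$. Fix such a material.

\emph{Step 2: the shape.} Let $y_1,\dots,y_l$ be distinct points of $\partial\Om_0$, with $l\le3$. Put $x_i=y_i+q(y_i)$, and let $\nu_i$ be the normal to $\partial\Om_q$ at $x_i$. Polynomials of degree $5$ realize arbitrary $1$-jets at three points. So $q\mapsto(x_i,\nu_i)_{i\le l}$ is a submersion into $(\R^3\times\mathbb S^2)^l$.

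Let the points $y_i$ vary and apply the parametric transversality theorem. For almost every $q$, only finitely many boundary points have their normal in $\Sigma_0$, and none of the following configurations occurs, since each has codimension greater than $2l$.
\begin{itemize}
\item[(a)] $l=2$, $\nu_2=-\nu_1$, $\nu_1\in\Sigma_1$, and $x_1-x_2$ lies on the ray of a simple eigenvalue of $\Lambda_0(\nu_1)$. The codimension is at least $5$.
\item[(b)] $l=3$, $\nu_2=\nu_3=-\nu_1$, and $x_1-x_2$, $x_1-x_3$ lie on rays of simple eigenvalues of $\Lambda_0(\nu_1)$. The codimension is $8$.
\item[(c)] $l\in\{2,3\}$, all $\nu_i$ lie in $\Sigma_0$, and the lines $(x_1x_2)$, $(x_1x_l)$ are mirror images in the plane through $x_1$ orthogonal to $\nu_1$. The codimension is at least $2l+1$.
\end{itemize}

Fix such a $q$, and let $x\in\partial\Om_q$ have normal $\nu$. If $\nu\notin\Sigma_1$, the three rays are distinct, and by (b) at most one eigenspace returns. Since (ii) and (iii) fail, (G1) holds at $x$ and $x\notin S$.

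If $\nu\in\Sigma_1$, then by (a) the space $W(x)$ contains all simple eigenvectors. Since (i) fails, (G1) holds at $x$. If moreover $\nu\notin\Sigma_0$, then $W(x)=\R^3$ and $x\notin S$.

Thus all points of $S$ have their normal in $\Sigma_0$. So $S$ is finite, and (c) gives (G2).
\end{proof}

It remains to rule out undamped modes.

\begin{lemma}\label{low}
For almost every $(a,e,q)$, the system in $\Om_q$ has no undamped mode for all but countably many $\delta>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: an alternative.} Fix the domain $\Om$. Consider the form
\[
\int_\Om\Big(a\gamma(u):\gamma(\bar u)+|\delta^{-1}\curl\Psi-e\gamma(u)|^2\Big)dx,\qquad (u,\Psi)\in H^1_0(\Om)^3\times X_T,
\]
in the $L^2$ closure of its domain. Set $\Psi=\delta H/(ik)$ and $E=\delta^{-1}\curl\Psi-e\gamma(u)$. The undamped modes correspond to the eigenvectors of this form, with eigenvalue $\lambda=k^2$, for which in addition $\sigma\nu=0$. The last condition means that the functional
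\begin{equation}\label{trac}
u'\mapsto\int_\Om\big(\sigma:\gamma(\bar u')-\lambda u\cdot\bar u'\big)\,dx
\end{equation}
vanishes on $H^1(\Om)^3$.

The form is coercive as soon as $\Lambda(\xi)>0$ for real $\xi\ne0$. In this proof we allow this larger convex set of parameters $(a,e,\delta)$, and we define undamped modes there by the property just stated.

Let the parameters depend affinely on $\theta$ in an open interval. The forms then define a self-adjoint holomorphic family of type (B) with compact resolvent. By \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Ka}, the eigenvalues and an orthonormal basis of eigenvectors can be chosen analytic on the whole interval. The eigenvectors are also analytic in the form norm.

Group together identical eigenvalue branches. Each group is finite, and different groups meet only at countably many $\theta$. For each group, the Gram determinant of the functionals \eqref{trac} is analytic in $\theta$. Hence one of the following holds:
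\begin{itemize}
\item undamped modes exist for at most countably many $\theta$;
\item one group contains an undamped mode for every $\theta$.
\end{itemize}

\emph{Step 2: cavity modes.} Let $V$ be the finite-dimensional space of solutions $E\in X_N$ of $\curl\curl E=\lambda E$, for some $\lambda>0$. Let $\hat E$ be the Fourier transform of the extension of $E$ by zero. We claim that there are only countably many $r>0$ for which $\hat E$ vanishes on the sphere $|\xi|=r$ for some $E\in V\setminus\{0\}$.

Otherwise, by analyticity of a Gram determinant, this happens for every $r$. Such a field $E_r$ is orthogonal to all products of a spherical Bessel function $j_l(r|x|)$ with a spherical harmonic of degree $l$. Normalizing and letting $r\to0$, we get $E\in V\setminus\{0\}$ whose components are orthogonal to all harmonic polynomials. Its Newtonian potential $\psi$, with $\Delta\psi=\widetilde E$, vanishes near infinity. It therefore vanishes on the connected set $\R^3\setminus\overline\Om$, and $\psi\in H^2_0(\Om)^3$.

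Now $\dv\psi$ is harmonic in $\Om$ and has zero trace, so it vanishes. Thus $\dv\widetilde E=0$ in $\R^3$, which gives $E\cdot\nu=0$ and hence $E=0$ on $\Gamma$. The field $E+\lambda\psi$ is harmonic with zero trace, so it vanishes too. Then $(\Delta+\lambda)\psi=0$ in $\R^3$ with $\psi$ compactly supported. So $\psi=0$ and $E=0$, a contradiction.

\emph{Step 3: one material without undamped modes.} Take $\delta=1$ and the isotropic tensor $a$ for which $\Lambda(\xi)=t|\xi|^2I$. By Step 2 we can choose $t>0$ so that, for every $\lambda$, no cavity mode with eigenvalue $\lambda$ has $\hat E=0$ on $t|\xi|^2=\lambda$. Take $e_{kij}=\theta$ if $k=i=j$, and $e_{kij}=0$ otherwise.

Suppose that the second case of Step 1 occurs. Then there are normalized undamped modes for $\theta_n\to0$, $\theta_n\neq0$, which converge in the form norm to an eigenvector $(u,\Psi)$ at $\theta=0$, with eigenvalues $\lambda_n\to\lambda>0$. Since $u_n=\sigma_n\nu=0$ on $\Gamma$, the elastic equation holds in $\R^3$ for the extensions by zero:
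\[
(t|\xi|^2-\lambda_n)\,\hat u_{n,j}=-i\theta_n\,\xi_j\hat E_{n,j},\qquad j=1,2,3\quad\hbox{(no summation)}.
\]
Hence $\hat E_n=0$ on $t|\xi|^2=\lambda_n$, and in the limit $u=0$. So $E=\curl\Psi$ is a nonzero cavity mode with $\hat E=0$ on $t|\xi|^2=\lambda$, contrary to the choice of $t$. The first case therefore occurs, and some parameter point $M_0$ has no undamped mode.

\emph{Step 4: conclusion.} Let $\mathcal U$ be the set of $(a,e,\delta,q)$ for which $\Om_q$ has an undamped mode. The subset with $1/n\le\lambda\le n$ is closed. Indeed, normalized modes pulled back to $\Om_0$ are locally uniformly bounded in $H^2$ by elliptic regularity, so they converge along subsequences to undamped modes. Thus $\mathcal U$ is measurable.

For fixed $q$, Step 1 shows that every half-line issued from the point $M_0$ of Step 3 meets $\mathcal U$ in a countable set. By polar coordinates and Fubini's theorem, $\mathcal U$ has measure zero. So for almost every $(a,e,q)$ there is at least one $\delta$ without undamped modes. Applying Step 1 with $\theta=\delta\in(0,\infty)$ gives the lemma.
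\end{proof}

\end{document}
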